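\documentclass[pdflatex,sn-mathphys-num]{sn-jnl}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{thmstyleone}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{thmstylethree}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sVec}{\mathbf{sVect}}
\DeclareMathOperator{\Irr}{Irr}
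\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Vortices from anyon data]{Anyon fusion rules and spins determine the fermion-parity vortices up to their mutual braiding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{\unboldmath
A $(2+1)$-dimensional fermionic topological order is usually specified by the fusion rules and spins of its anyons. We determine how much of the theory obtained by gauging fermion parity can be computed from these data. For every super-modular category we prove a fermionic Gauss--Milgram formula, which expresses the chiral central charge modulo $1/2$ as a double sum over anyons. For each of the sixteen minimal modular extensions we then give closed formulas for the quantum dimensions and spins of the vortices, for their braiding with the anyons, and for a sign that detects which vortices carry a Majorana zero mode. This yields all of the modular data except the vortex--vortex block of the $S$-matrix. We show that this exception is unavoidable, by constructing two super-modular categories with the same fusion rules and spins whose extensions of central charge $1/2$ have non-isomorphic fusion rings. We work out the formulas for free fermions, the Laughlin state and $SO(3)_3$.
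}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The anyons of a fermionic topological order in $2+1$ dimensions form a \emph{super-modular category} $\cC$, in which the local fermion $\psi$ is the only nontrivial transparent simple object. When fermion parity is gauged, $\cC$ is enlarged to a \emph{minimal modular extension} $\cE$, whose additional simple objects are called \emph{vortices}. There are exactly sixteen such extensions, and they are distinguished by their chiral central charges $c\in\Q/8\Z$, which form a coset of $\frac12\Z/8\Z$~\cite{LKW2,JFR}. Luo and Tian~\cite{LT} proved that each symmetry of $\cC$ has precisely two lifts to $\cE$. In principle, therefore, $\cC$ and $c$ determine the gauged theory together with the action of the symmetries on it.

These results do not say what the gauged theory is. In practice one rarely knows $\cC$ as a category. What one knows, and what is listed in classification tables, are the fusion coefficients $N_{ab}^{a'}$ and the twists $\theta_a$. We call these the \emph{anyon data}. They determine the quantum dimensions $d_a$ and the $S$-matrix of $\cC$. Lan, Kong and Wen asked how to compute the modular extension from the data of the fermionic order~\cite[\S VI]{LKW1}. The difficulty appears already for the central charge, because the Gauss sum $\sum_a d_a^2\theta_a$, whose phase gives $c$ for a bosonic order, is zero for every fermionic one.

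Several partial answers are known. The block form of the $S$-matrix of $\cE$ and the count of vortices up to fusion with $\psi$ are in~\cite{BGH,BRWZ}. If the phase has a $U(1)$ charge symmetry, there is a Gauss sum involving the charges~\cite{LL}. Cho, Kim, Seo and You extract $c$ modulo $1/2$ by lifting the projective representation defined by the anyons to a congruence representation~\cite[\S4.3]{CKSY}, and in~\cite{SYCK} such representations are used to search for the modular data of the extensions. To our knowledge, there has been no general closed formula for $c$, and no general way to tell from the anyons which vortices carry a Majorana zero mode, so that even the number of vortices was not known to be determined. It has also been unknown whether the anyon data determine the modular data of $\cE$.

We answer these questions. We give closed formulas for $c$ and for all of the modular data of $\cE$ except one block of the $S$-matrix, and we prove that no formula exists for the remaining block.

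\subsection{Main results}\label{subsec:results}

Let $\cC$ be super-modular, with $\dim\cC=\sum_{a\in\Irr(\cC)}d_a^2$. Put
\begin{equation*}
\Delta:=\sqrt{2\dim\cC},\qquad M:=6\,\mathrm{Norm}(\dim\cC)\in\Z .
\end{equation*}
Let $K$ be the field generated by the roots of unity whose orders divide a power of $M$. For $p$ prime to $M$, let $\sigma_p$ be the automorphism of $K$ that raises these roots of unity to the $p$th power.

A ring homomorphism $\chi$ from the fusion ring of $\cC$ to $\CC$ is an \emph{odd character} if $\chi(\psi)=-1$. For such $\chi$ and for integers $k,l$, we define
\begin{equation}\label{eq:sums}
\begin{gathered}
W_{k,l}:=\sum_{a,b}d_a\theta_a^k\,S_{ab}\,\theta_b^l d_b,\qquad f_\chi:=\sum_a|\chi(a)|^2,\\
g_k(\chi):=\sum_a d_a\theta_a^k\chi(a),\qquad u_k(\chi):=\frac{g_k(\chi)}{\sqrt{f_\chi\dim\cC}} .
\end{gathered}
\end{equation}
Here the sums run over $\Irr(\cC)$, and $S$ is the unnormalized matrix~\eqref{eq:S}. All of these numbers are computed from the anyon data. We call a vortex $x$ \emph{Majorana} if $\psi\otimes x\cong x$.

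\begin{mainthm}
Let $\cC$ be a super-modular category, and let $\cE$ be a minimal modular extension with central charge $c$.
\begin{enumerate}
\item For all even integers $k,l$ such that $p=kl-1$ is prime to $M$,
\begin{equation}\label{eq:GM}
e^{4\pi i c\,m}=\Delta\;\sigma_p\!\left(\frac{W_{k,l}}{\Delta^3}\right),\qquad m:=\frac{kl(k+l)}{48}.
\end{equation}
One can always choose $k,l$ so that $m$ is an integer prime to $M$, and then~\eqref{eq:GM} determines $c$ modulo $1/2$. If $7\nmid M$, the choice $(k,l)=(2,4)$ gives $e^{4\pi ic}=\Delta\,\sigma_7(W_{2,4}/\Delta^3)$.

\item The orbits $\{x,\psi\otimes x\}$ of vortices are in bijection with the odd characters $\chi$. Put $\mu_\chi=1$ if $x$ is Majorana and $\mu_\chi=0$ otherwise. For every $k\equiv\pm3\pmod 8$ prime to $M$,
\begin{equation}\label{eq:majorana}
(-1)^{\mu_\chi}=e^{2\pi ic\,(k^2-1)/24}\,\frac{u_1(\chi)}{\sigma_k(u_k(\chi))}.
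\end{equation}
Moreover, for all $a\in\Irr(\cC)$,
\begin{equation}\label{eq:vortex-data}
d_x^2=2^{\mu_\chi}\frac{\dim\cC}{f_\chi},\qquad \theta_x=e^{2\pi ic/8}\frac{\Delta}{g_1(\chi)},\qquad S_{ax}=d_x\,\chi(a).
\end{equation}

\item The remaining entries $S_{xy}$, with $x$ and $y$ vortices, are not determined by the anyon data and $c$. There are unitary super-modular categories $\cC$ and $\cC'$ with the same anyon data whose minimal modular extensions of central charge $1/2$ have non-isomorphic fusion rings.
\end{enumerate}
\end{mainthm}

It is part of the statement that the numbers to which $\sigma_p$ and $\sigma_k$ are applied lie in $K$, and that the denominators are nonzero. Part~(1) uses only the $S$- and $T$-matrices of $\cC$. Part~(2) uses the full fusion rules, which distinguish $a$ from $\psi\otimes a$. We do not decide whether the $S$- and $T$-matrices alone would suffice there.

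\subsection{Idea of the proof and organization of the paper}\label{subsec:idea}

The formulas come from two observations. The first is that \emph{in many matrix elements of the modular representation of $\cE$, the sums over intermediate vortices cancel}, because $x$ and $\psi\otimes x$ contribute with opposite signs. Such matrix elements can be computed inside $\cC$. The second is that the same matrix elements can be evaluated by the Galois symmetry of $\cE$. For the invariant of a lens space presented by a Hopf link with even framings, the comparison gives~\eqref{eq:GM}.

The same method detects Majorana modes. The orthogonality relations determine $d_x$ up to a factor $\sqrt2$, which is present exactly for Majorana vortices. An automorphism $\sigma_k$ with $k\equiv\pm3\pmod8$ changes the sign of $\sqrt2$, and Galois symmetry predicts the action of $\sigma_k$ on $d_x$ including its sign. This gives~\eqref{eq:majorana}.

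For the counterexample, we construct a twisted Drinfeld double containing two fermions $\psi$ and $\psi'$, and a permutation of its simple objects that preserves the modular data and sends $\psi$ to $\psi'$. The centralizers of the two fermions then have the same anyon data. However, the permutation does not respect the invariant of two linked Majorana vortices that exchange a fermion. Stacking with an Ising category turns this invariant into an ordinary $S$-matrix entry. That modular data do not determine a modular category is due to Mignard and Schauenburg~\cite{MS}, and punctured $S$-matrices were used to separate their examples in~\cite{BDG}.

Section~\ref{sec:prelim} collects the results that we quote. We treat the central charge in Section~\ref{sec:c}, the vortices in Section~\ref{sec:vortex}, and the counterexample in Section~\ref{sec:example}. In Section~\ref{sec:proof} we finish the proof and draw consequences for symmetries. Section~\ref{sec:physics} contains examples.

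\section{Conventions and preliminaries}\label{sec:prelim}

\begin{convention}
All categories are pseudo-unitary braided fusion categories over $\CC$, with the ribbon structure for which the dimensions are positive~\cite{EGNO}. This includes the unitary case. A \emph{fermion} is an invertible object of order two and twist $-1$. A category is \emph{super-modular} if its M\"uger center is generated by a fermion. We write $0$ for the label of the unit object and $\psi X$ for $\psi\otimes X$.
\end{convention}

\subsection{Minimal modular extensions}

For simple objects $X,Y$ put
\begin{equation}\label{eq:S}
S_{XY}:=\theta_X^{-1}\theta_Y^{-1}\sum_ZN_{X^*Y}^Z\theta_Zd_Z .
\end{equation}
This is the trace of the double braiding of $X^*$ and $Y$. For each $Y$, the map $X\mapsto S_{XY}/d_Y$ is a character of the fusion ring.

A minimal modular extension of a super-modular category $\cC$ is a modular category $\cE\supset\cC$ with $\dim\cE=2\dim\cC=\Delta^2$. Its central charge is defined by $\sum_Xd_X^2\theta_X=\Delta\,e^{2\pi ic/8}$. The double braiding of $\psi$ with a simple object of $\cE$ is $+1$ on the \emph{anyons} $a,b\in\Irr(\cC)$ and $-1$ on the remaining simple objects, the \emph{vortices} $x,y$~\cite{BGH}. Consequently, for every simple $X$,
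\begin{equation}\label{eq:signs}
\theta_{\psi a}=-\theta_a,\qquad \theta_{\psi x}=\theta_x,\qquad S_{\psi X,a}=S_{Xa},\qquad S_{\psi X,x}=-S_{Xx}.
\end{equation}
In particular, $\psi$ acts freely on anyons, and $S_{xy}=0$ if one of the vortices $x,y$ is Majorana. Conversely, a modular category containing a fermion is a minimal modular extension of the centralizer of that fermion.

\begin{fact}[The sixteenfold way~\cite{Kitaev,LKW2,JFR}]\label{fact:16}
Every super-modular category has a minimal modular extension. The sixteen extensions $\cP$ of $\sVec$, whose central charges are $0,\frac12,\dots,\frac{15}2$, act simply transitively on the equivalence classes of extensions by $\cE\mapsto\cE\star\cP$. Here $\cE\star\cP$ is the category of local modules over the algebra $\one\oplus(\psi\boxtimes\psi)$ in $\cE\boxtimes\cP$, and central charges add under $\star$.
\end{fact}

\subsection{Galois symmetry}

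Fix a rational representative of $c$, and define matrices indexed by $\Irr(\cE)$ by
\begin{equation*}
s:=S/\Delta,\qquad t:=\gamma\,\mathrm{diag}(\theta_X),\qquad\gamma:=e^{-2\pi ic/24}.
\end{equation*}
Put $\mathsf s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\mathsf t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $\mathsf s\mapsto s$, $\mathsf t\mapsto t$ defines a unitary representation $\rho$ of $\SL_2(\Z)$.

\begin{fact}\label{fact:galois}
Let $n$ be the order of $t$.
\begin{enumerate}
\item The representation $\rho$ factors through $\SL_2(\Z/n)$, and its matrix entries lie in $\Q(e^{2\pi i/n})$. For $p$ prime to $n$, we have $\sigma_p(s)=\rho(\mathrm{diag}(p,p^{-1}))\,s$. The integer $n$ divides $12$ times the order of the twist of $\cE$~\cite[Thm.~II and Rem.~4.5]{DLN}.
\item Every prime dividing the order of the twist of $\cE$ divides the norm of $\dim\cE$~\cite[Thm.~3.9]{BNRW}.
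\end{enumerate}
\end{fact}

Thus $n$ divides a power of $M$, and $\rho$ is defined over $K$. We use Galois symmetry in the following form, which goes back to work on conformal field theory~\cite{CG,Bantay}.

\begin{lemma}\label{lem:bruhat}
Let $A=\left(\begin{smallmatrix}\alpha&\beta\\p&\delta\end{smallmatrix}\right)\in\SL_2(\Z)$, with $p$ prime to $M$. Then $\sigma_p(\rho(A))=t^\alpha s\,t^\delta$.
\end{lemma}

\begin{proof}
Let $pp'\equiv1\pmod n$. Modulo $n$ we have $A=\mathsf t^{\alpha p'}\,\mathrm{diag}(p',p)\,\mathsf s\,\mathsf t^{\delta p'}$. By Fact~\ref{fact:galois}(1), $\rho(A)=t^{\alpha p'}\sigma_p^{-1}(s)\,t^{\delta p'}$. Now apply $\sigma_p$ and use $\sigma_p(t)=t^p$.
\end{proof}

\subsection{Twisted Drinfeld doubles}\label{subsec:doubles}

Let $\Gamma$ be a finite group and $\omega$ a normalized $3$-cocycle with values $\pm1$. We recall the unitary modular category $\cZ(\Gamma,\omega)$, which has central charge $0$~\cite{DPR,CGR}. An object is a graded vector space $X=\bigoplus_{g\in\Gamma}X_g$ on which each $k\in\Gamma$ acts by maps $X_g\to X_{kgk^{-1}}$. The associator is $\omega$. The action is multiplicative on $X_g$ up to a sign $\tau_g(k,l)$, and $k$ acts diagonally on $X_g\otimes Y_h$ up to a sign $\tau'_k(g,h)$. Each sign is a product of three values of $\omega$, at conjugates of the three group elements involved. If $k$ and $l$ commute with $g$, then
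\begin{equation}\label{eq:tau}
\tau_g(k,l)=\tau'_g(k,l)=\omega(g,k,l)\,\omega(k,g,l)\,\omega(k,l,g).
\end{equation}
The simple objects supported on the conjugacy class of $g$ correspond to the irreducible $\tau_g$-projective representations $X_g$ of the centralizer $C_\Gamma(g)$. Dimensions and traces are those of the underlying vector spaces. The twist is the action of $g$ on $X_g$, and the double braiding is
\begin{equation}\label{eq:monodromy}
\xi\otimes\eta\longmapsto(ghg^{-1})\cdot\xi\otimes g\cdot\eta\qquad(\xi\in X_g,\ \eta\in Y_h).
\end{equation}
Hence
\begin{equation}\label{eq:S-double}
\overline{S_{XY}}=\sum_{gh=hg}\tr(h|X_g)\,\tr(g|Y_h).
\end{equation}
If $\omega$ is pulled back from $\Gamma/N$, then every sign that involves an element of $N$ is trivial.

\section{The central charge}\label{sec:c}

\begin{proposition}\label{prop:GM}
Equation~\eqref{eq:GM} holds for all even $k,l$ such that $p=kl-1$ is prime to $M$.
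\end{proposition}

\begin{proof}
By definition,
\begin{equation*}
(s\,t^ks\,t^ls)_{00}=\gamma^{k+l}\Delta^{-3}\sum_{X,Y\in\Irr(\cE)}d_X\theta_X^k\,S_{XY}\,\theta_Y^ld_Y .
\end{equation*}
Let $Y$ be a vortex. Since $k$ is even, the substitution $X\mapsto\psi X$ preserves $d_X\theta_X^k$, and by~\eqref{eq:signs} it changes the sign of $S_{XY}$. So the sum over $X$ vanishes. If $X$ is a vortex, the sum over the anyons $Y$ vanishes for the same reason. Therefore
\begin{equation*}
(s\,t^ks\,t^ls)_{00}=\gamma^{k+l}\,W_{k,l}/\Delta^3 .
\end{equation*}
On the other hand, $\mathsf s\mathsf t^k\mathsf s\mathsf t^l\mathsf s=\left(\begin{smallmatrix}-l&1\\p&-k\end{smallmatrix}\right)$. By Lemma~\ref{lem:bruhat},
\begin{equation*}
\gamma^{p(k+l)}\,\sigma_p(W_{k,l}/\Delta^3)=\gamma^{-k-l}/\Delta .
\end{equation*}
Since $p+1=kl$, we get $\Delta\,\sigma_p(W_{k,l}/\Delta^3)=\gamma^{-kl(k+l)}=e^{4\pi icm}$.
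\end{proof}

\begin{lemma}\label{lem:choice}
There are even integers $k,l$ such that $kl-1$ and $kl(k+l)/48$ are integers prime to $M$.
\end{lemma}

\begin{proof}
Let $M'$ be the largest divisor of $M$ that is prime to $7$. Choose $(k,l)$ congruent to $(2,4)$ modulo $48M'$ and to $(1,2)$ modulo $7$. Modulo $M'$ we have $kl-1\equiv7$ and $kl(k+l)/48\equiv1$. Modulo $7$ we have $kl-1\equiv1$ and $kl(k+l)\equiv6$.
\end{proof}

\begin{remark}\label{rem:single-sum}
Unlike in the bosonic case, $c$ modulo $1/2$ is not a function of the list of pairs $(d_a,\theta_a)$. Let $\cP_j$ be the pointed modular category on $\Z/2^j$ with twists $e^{2\pi ix^2/2^{j+1}}$, and put $\cP=\sVec\boxtimes\cP_1\boxtimes\dots\boxtimes\cP_5$. The sum of the $k$th powers of the twists vanishes for $\sVec$ if $k$ is odd, and for $\cP_j$ if $k$ is an odd multiple of $2^j$. So the twists of $\cP$ are equidistributed over the $64$th roots of unity. The category $\cM=SU(2)_{14}$ has central charge $21/8$, and its twists are $64$th roots of unity. Hence $\cM\boxtimes\cP$ and $\cM^{\mathrm{rev}}\boxtimes\cP$ have the same list of pairs $(d_a,\theta_a)$, while their central charges differ by $21/4$.
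\end{remark}

\section{The vortices}\label{sec:vortex}

\subsection{Odd characters}

For a vortex $x$, let $\chi_x(a):=S_{ax}/d_x$. By~\eqref{eq:signs}, this is an odd character. The following orthogonality argument is standard; compare~\cite{BGH,BB}.

\begin{lemma}\label{lem:characters}
The map $x\mapsto\chi_x$ induces a bijection from the $\psi$-orbits of vortices onto the odd characters. If $\chi=\chi_x$, then $d_x^2=2^{\mu_\chi}\dim\cC/f_\chi$.
\end{lemma}

\begin{proof}
By~\eqref{eq:signs}, $\chi_{\psi x}=\chi_x$, and $\frac12(s_{X,x}+s_{X,\psi x})$ equals $s_{X,x}$ if $X$ is an anyon and $0$ if $X$ is a vortex. Since $s$ is unitary,
\begin{equation*}
\frac{d_xd_y}{\Delta^2}\sum_{a\in\Irr(\cC)}\chi_x(a)\overline{\chi_y(a)}=\sum_{a\in\Irr(\cC)}s_{ax}\overline{s_{ay}}=\frac{\delta_{x,y}+\delta_{\psi x,y}}2
\end{equation*}
for all vortices $x,y$. So different orbits give different characters, and the case $x=y$ is the formula for $d_x$.

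Since $s$ is invertible, the restrictions of its columns to $\Irr(\cC)$ span all functions on $\Irr(\cC)$. Each restriction is a multiple of a character, and distinct characters are linearly independent. Hence every character of the fusion ring of $\cC$ comes from a column. The columns of anyons give $\chi(\psi)=1$, so every odd character comes from a vortex.
\end{proof}

\subsection{Spins and Majorana modes}

\begin{proposition}\label{prop:vortex}
Let $x$ be a vortex and $\chi=\chi_x$. Then $\theta_x=e^{2\pi ic/8}\Delta/g_1(\chi)$, and~\eqref{eq:majorana} holds.
\end{proposition}

\begin{proof}
For an integer $k$, consider $(s\,t^ks)_{0x}=\gamma^k\Delta^{-2}\sum_Xd_X\theta_X^kS_{Xx}$. By~\eqref{eq:signs}, the substitution $X\mapsto\psi X$ changes the sign of the terms in which $X$ is a vortex. So only the anyons contribute. Using Lemma~\ref{lem:characters}, we get
\begin{equation}\label{eq:key}
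(s\,t^ks)_{0x}=\gamma^k\Delta^{-2}d_x\,g_k(\chi)=\tfrac12\,\gamma^k\,(\sqrt2)^{\mu_\chi}\,u_k(\chi).
\end{equation}
In particular $u_k(\chi)\in K$, since $\sqrt2\in K$.

Now let $k$ be prime to $M$. As $\mathsf s\mathsf t^k\mathsf s=\left(\begin{smallmatrix}-1&0\\k&-1\end{smallmatrix}\right)$, Lemma~\ref{lem:bruhat} gives
\begin{equation}\label{eq:constant}
\sigma_k\bigl((s\,t^ks)_{0x}\bigr)=(t^{-1}s\,t^{-1})_{0x}=\gamma^{-2}\theta_x^{-1}d_x/\Delta .
\end{equation}
For $k=1$, equations~\eqref{eq:key} and~\eqref{eq:constant} give $\theta_x\,g_1(\chi)=\gamma^{-3}\Delta$, which is the formula for $\theta_x$.

The right-hand side of~\eqref{eq:constant} is nonzero and independent of $k$. If $k\equiv\pm3\pmod8$, then $\sigma_k(\sqrt2)=-\sqrt2$. Comparing this $k$ with $k=1$, we obtain
\begin{equation*}
\gamma^{k^2}(-1)^{\mu_\chi}\,\sigma_k(u_k(\chi))=\gamma\,u_1(\chi)\neq0,
\end{equation*}
which is~\eqref{eq:majorana}.
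\end{proof}

\section{Two fermions in a twisted double}\label{sec:example}

\subsection{Stacking with the Ising category}

\begin{definition}\label{def:L}
Let $j$ be a fermion in a modular category, and let $x,y$ be simple objects with isomorphisms $\phi\colon x\to x\otimes j$ and $\phi'\colon j\otimes y\to y$. The \emph{exchange map} is the composite
\begin{equation*}
x\otimes y\xrightarrow{\ \phi\otimes\id\ }(x\otimes j)\otimes y\cong x\otimes(j\otimes y)\xrightarrow{\ \id\otimes\phi'\ }x\otimes y .
\end{equation*}
Let $\Phi_j$ be the exchange map followed by the double braiding, and put $L_j(x,y):=\tr\Phi_j$.
\end{definition}

The number $L_j(x,y)$ is defined up to a nonzero factor, and only its vanishing will matter. Let $\cI$ be the Ising category of central charge $1/2$, with simple objects $\one,\psi,\sigma$. The next lemma is an instance of fixed-point resolution~\cite{FSS}.

\begin{lemma}\label{lem:ising}
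Let $\cE$ be a modular category with a fermion $j$, and form $\cE\star\cI$ using $j$. For a real number $d$, the following are equivalent.
\begin{enumerate}
\item There are vortices $X,Y$ of $\cE\star\cI$, both of dimension $d/\sqrt2$, with $S_{XY}\neq0$.
\item There are simple objects $x,y$ of $\cE$, both of dimension $d$ and fixed by $j$, with $L_j(x,y)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $J=j\boxtimes\psi$. The free module functor $F$, from the centralizer of $J$ in $\cE\boxtimes\cI$ to $\cE\star\cI$, is braided and preserves traces. The vortices of $\cE\star\cI$ are the summands of the objects $F(x\boxtimes\sigma)$, where $x$ is a vortex of $\cE$.

If $jx\not\cong x$, then $F(x\boxtimes\sigma)$ is simple. It is Majorana because $\psi\sigma\cong\sigma$, so its $S$-matrix entries with vortices vanish.

If $jx\cong x$, then $x$ is a vortex by~\eqref{eq:signs}. A suitably scaled isomorphism $x\boxtimes\sigma\to J\otimes(x\boxtimes\sigma)$ defines an involution $\iota_x$ of $F(x\boxtimes\sigma)$, which together with the identity forms a basis of the endomorphism algebra. Its eigenobjects $x_\pm$ are simple and non-isomorphic. Both have the odd character $\chi_x$, so $x_-\cong\psi x_+$ by Lemma~\ref{lem:characters}, and both have dimension $d_x/\sqrt2$.

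Let $x$ and $y$ both be fixed by $j$. In $\iota_x\otimes\iota_y$ the two copies of $J$ multiply to $\one$. Hence, up to a nonzero scalar, $\iota_x\otimes\iota_y$ is the image under $F$ of the product of the exchange maps for $(x,y)$ and for $(\sigma,\sigma)$. We compose with the double braiding and take the trace. By~\eqref{eq:signs}, the four pairs $(x_\pm,y_\pm)$ contribute equally, so
\begin{equation*}
4\,\overline{S_{x_+y_+}}=\lambda\,L_j(x,y)\,L_\psi(\sigma,\sigma)\qquad\text{for some }\lambda\neq0 .
\end{equation*}
It remains to see that $L_\psi(\sigma,\sigma)\neq0$. In $\cI\star\cI$ the only vortices are $\sigma_\pm$. Their rows in the invertible matrix $S$ agree on the anyons, so $S_{\sigma_+\sigma_+}\neq0$. The displayed formula for $\cE=\cI$ now gives the claim.
\end{proof}

\subsection{A group of order sixteen}

Let $Q$ be the group of triples $g=(g_1,g_2,e(g))\in\Z/4\times\Z/2\times\Z/2$, in which the first two coordinates add and
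\begin{equation}\label{eq:e}
e(gh)=e(g)+e(h)+g_1h_2 .
\end{equation}
The element $z=(0,0,1)$ is central. Define $\omega=(-1)^w$ by
\begin{equation*}
w(g,h,k)=\binom{g_1}2h_2k_2+g_1h_1h_2k_2+e(g)\,h_1k_2\pmod2 .
\end{equation*}
Write $\mathsf a(g)=g_1$ and $\mathsf b(g)=g_2$ modulo $2$, and denote cup products by juxtaposition. The coboundaries of the cochains $\binom{g_1}2$, $g_1g_2$ and $e(g)$ are $\mathsf{aa}$, $\mathsf{ab}+\mathsf{ba}$ and $\mathsf{ab}$. So the coboundary of $w$ is $\mathsf{aabb}+\mathsf a(\mathsf{ab}+\mathsf{ba})\mathsf b+\mathsf{abab}=0$, and $\omega$ is a normalized $3$-cocycle. It is the bosonic form of a Gu--Wen supercocycle~\cite{GW}.

\begin{lemma}\label{lem:small}
The category $\cZ(Q,\omega)$ contains a fermion $\psi$ of degree $z$ on which $k$ acts by $(-1)^{e(k)}$. It also contains simple objects $\bar x$ and $\bar y$ that are fixed by $\psi$, have one-dimensional components, and are supported on the classes $\{(1,0,*)\}$ and $\{(0,1,*)\}$.
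\end{lemma}

\begin{proof}
By~\eqref{eq:tau}, $\tau_z(k,l)=(-1)^{k_1l_2}$. By~\eqref{eq:e}, $(-1)^{e}$ is a $\tau_z$-projective character. It defines an invertible object $\psi$ of twist $(-1)^{e(z)}=-1$. Since $\tau'_k(z,z)=1$, we have $\psi\otimes\psi\cong\one$.

The element $(2,0,0)$ is also central, and its cocycle is $(-1)^{k_2l_2}$. So $k\mapsto i^{k_2}$, with $k_2\in\{0,1\}$, defines an invertible object $\beta$ of this degree. By~\eqref{eq:monodromy}, the double braiding of $\beta$ with $\psi$ is trivial.

The centralizer of $g=(1,0,0)$ is generated by $g$ and $z$. The centralizer of $g=(0,1,0)$ is generated by $g$, $z$ and $(2,0,0)$. In both cases the centralizer is abelian and $\tau_g=1$ on it, by~\eqref{eq:tau}. So the simple objects on these two classes correspond to characters of the centralizer. Each of them is determined by its support, its twist, and its double braidings with $\psi$ and $\beta$. Choose characters with value $-1$ at $z$. The resulting objects $\bar x,\bar y$ are vortices, so tensoring with $\psi$ preserves all four invariants. Hence it fixes $\bar x$ and $\bar y$.
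\end{proof}

\subsection{The group \texorpdfstring{$\Gamma$}{Gamma}}

Let $V=(\Z/4)^7$, with basis $v_1,\dots,v_7$. Let $Z$ be the quotient of $\bigwedge^2V$ by the relations
\begin{equation}\label{eq:relations}
\begin{gathered}
v_1\wedge v_2=v_1\wedge v_4=v_1\wedge v_5=v_2\wedge v_6=v_2\wedge v_7=0,\\
v_3\wedge v_2=v_4\wedge v_5,\qquad v_3\wedge v_1=v_6\wedge v_7 .
\end{gathered}
\end{equation}
It is free of rank $14$ over $\Z/4$, with a basis given by the remaining products $v_i\wedge v_j$. From now on, wedge products are taken in $Z$. The relations are invariant under the substitution $v_1\leftrightarrow v_2$, $v_4\leftrightarrow v_6$, $v_5\leftrightarrow v_7$.

\begin{lemma}\label{lem:linear}
Let $v=\sum_i\lambda_iv_i\in V$.
\begin{enumerate}
\item If $\lambda_3$ is odd and $v\wedge v'=0$, then $v'$ is a multiple of $v$.
\item If $\lambda_1$ is odd, then $|v\wedge V|\geq64$, with equality exactly for $v=\pm v_1$. The same holds with the index $1$ replaced by $2$.
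\end{enumerate}
\end{lemma}

\begin{proof}
(1) After subtracting a multiple of $v$, we may assume that $v'=\sum_i\lambda'_iv_i$ has $\lambda_3'=0$. For $i\geq4$, the coordinate of $v\wedge v'$ at $v_3\wedge v_i$ is $\lambda_3\lambda_i'$, so $\lambda_i'=0$. The coordinates at $v_3\wedge v_1=v_6\wedge v_7$ and $v_3\wedge v_2=v_4\wedge v_5$ are then $\lambda_3\lambda_1'$ and $\lambda_3\lambda_2'$. So $v'=0$.

(2) Suppose that $v'=\sum_{i\geq3}\lambda_i'v_i$ satisfies $v\wedge v'=0$. The coordinates at $v_1\wedge v_6$ and $v_1\wedge v_7$ give $\lambda_6'=\lambda_7'=0$, and then the coordinate at $v_3\wedge v_1$ gives $\lambda_3'=0$. Thus $v\wedge\langle v_3,v_6,v_7\rangle$ has order $64$ and intersects $v\wedge\langle v_4,v_5\rangle$ trivially. If $|v\wedge V|=64$, it follows that $v\wedge v_4=v\wedge v_5=0$. The first equation gives $v\in\langle v_1,v_4\rangle$ and the second gives $v\in\langle v_1,v_5\rangle$, so $v=\pm v_1$. Conversely, $|v_1\wedge V|=64$ by~\eqref{eq:relations}. The last assertion follows by symmetry.
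\end{proof}

Choose a bilinear map $B\colon V\times V\to Z$ with $B(v,v')-B(v',v)=v\wedge v'$. Let $\Gamma$ be the group of triples $g=(v_g,\zeta_g,e(g))\in V\times Z\times\Z/2$ with product
\begin{equation*}
gh=\bigl(v_g+v_h,\ \zeta_g+\zeta_h+B(v_g,v_h),\ e(g)+e(h)+g_1h_2\bigr),
\end{equation*}
where $g_i$ denotes the $i$th coordinate of $v_g$. Its commutators are
\begin{equation}\label{eq:commutator}
[g,h]=(0,\ v_g\wedge v_h,\ g_1h_2+g_2h_1).
\end{equation}
The subgroup $\Gamma_0=\{g:v_g=0\}$ is central, and $e$ restricts to a homomorphism on it. We again write $z$ for $(0,0,1)$.

The map $\pi\colon g\mapsto(g_1,\,g_2\bmod2,\,e(g))$ is a homomorphism from $\Gamma$ onto $Q$. Let $N$ be its kernel, and put
\begin{equation*}
\cE_0:=\cZ(\Gamma,\pi^*\omega).
\end{equation*}
As in Lemma~\ref{lem:small}, $\cE_0$ contains a fermion $\psi$ of degree $z$ on which $k$ acts by $(-1)^{e(k)}$. Tensoring with the character $k\mapsto(-1)^{k_3}$ of $\Gamma$, we get a second fermion $\psi'$ of degree $z$, on which $k$ acts by $(-1)^{e(k)+k_3}$.

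\subsection{A symmetry of the modular data}

A class in $H^2(\Gamma;\CC^\times)$ acts on a twisted double through its commutator pairing on commuting elements. To act on the modular data, it is enough to have a function with the formal properties of such a pairing.

\begin{lemma}\label{lem:kappa}
There is a function $\kappa(g,h)\in\{\pm1\}$ on the commuting pairs in $\Gamma$ such that:
\begin{enumerate}
\item $\kappa$ is invariant under simultaneous conjugation, $\kappa(g,h)=\kappa(h,g)$, and $\kappa(g,g)=1$;
\item $\kappa(g,-)$ is a character of $C_\Gamma(g)$ for every $g$;
\item $\kappa(1,h)=1$ and $\kappa(z,h)=(-1)^{h_3}$ for every $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $g$ odd or even according to the parity of $g_3$. If $h$ is odd, then by Lemma~\ref{lem:linear}(1) its centralizer is the abelian group $H=\langle h\rangle\Gamma_0$, and $H/\Gamma_0\cong\Z/4$. Since $e(h^4)=4e(h)+6h_1h_2=0$, the homomorphism $e|_{\Gamma_0}$ extends to a homomorphism $\epsilon\colon H\to\Z/2$. The only other extension is $g\mapsto\epsilon(g)+g_3$.

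If $g$ and $h$ are both even, put $\kappa(g,h)=1$. Otherwise $g$ and $h$ lie in a unique subgroup $H$ as above, and we put
\begin{equation*}
\kappa(g,h)=(-1)^{g_3\epsilon(h)+h_3\epsilon(g)}.
\end{equation*}
This is the same for both choices of $\epsilon$. Conjugation fixes $\Gamma_0$ pointwise, so it carries an extension of $e|_{\Gamma_0}$ to another such extension. This gives (1), and (3) is immediate.

Property (2) is clear for odd $g$. Let $g$ be even. If $C_\Gamma(g)$ has no odd elements, then $\kappa(g,-)=1$. Otherwise it suffices to show that $\kappa(g,h)=(-1)^{\epsilon(g)}$ has the same value for all odd $h\in C_\Gamma(g)$. If $g\in\Gamma_0$, then $\epsilon(g)=e(g)$. If not, then $g=h^2g_0$ with $g_0\in\Gamma_0$, and $\epsilon(g)=e(g_0)=e(g)+h_1h_2$. This does not depend on $h$, because $v_g=2v_h$ determines $v_h$ modulo $2$.
\end{proof}

\begin{proposition}\label{prop:same}
There is a permutation of $\Irr(\cE_0)$ that fixes $\one$, preserves $S$ and the twists, and sends $\psi$ to $\psi'$.
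\end{proposition}

\begin{proof}
Given a simple object $X$ supported on the class of $g$, multiply the projective representation $X_g$ of $C_\Gamma(g)$ by the character $\kappa(g,-)$. This defines a permutation of $\Irr(\cE_0)$. Since $\kappa$ is conjugation invariant, $\tr(h|X_g)$ is multiplied by $\kappa(g,h)$ for every commuting pair $(g,h)$. The twist is therefore multiplied by $\kappa(g,g)=1$, and each term of~\eqref{eq:S-double} is multiplied by $\kappa(g,h)\kappa(h,g)=1$. The images of $\one$ and $\psi$ are given by Lemma~\ref{lem:kappa}(3).
\end{proof}

\subsection{Distinguishing the two fermions}

\begin{proposition}\label{prop:different}
\begin{enumerate}
\item There are simple objects $x,y$ of $\cE_0$, of dimension $128$ and fixed by $\psi$, with $L_\psi(x,y)\neq0$.
\item If $x,y$ are simple objects of $\cE_0$, of dimension $128$ and fixed by $\psi'$, then $L_{\psi'}(x,y)=0$.
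\end{enumerate}
\end{proposition}

\begin{proof}
For $j\in\{\psi,\psi'\}$, the exchange map sends $x_g\otimes y_h$ to $x_{gz}\otimes y_{zh}$. By~\eqref{eq:monodromy}, $\Phi_j$ permutes the subspaces $x_g\otimes y_h$, and it preserves $x_g\otimes y_h$ exactly when $[g,h]=z$. By~\eqref{eq:commutator}, the conjugacy classes of such $g$ and $h$ have $2|v_g\wedge V|$ and $2|v_h\wedge V|$ elements, and they are stable under multiplication by $z$.

(1) Let $g$ run over the class of $(v_1,0,0)$ and $h$ over the class of $(v_2,0,0)$. Every such pair has $[g,h]=z$, and both classes have $128$ elements. With $\bar x,\bar y$ as in Lemma~\ref{lem:small}, put $x_g=\bar x_{\pi(g)}$ and $y_h=\bar y_{\pi(h)}$, and let $\Gamma$ act through $\pi$. These are simple objects of dimension $128$. The isomorphisms $\phi,\phi'$ for $\bar x,\bar y$ give such isomorphisms for $x,y$, component by component.

Then $\Phi_\psi$ acts on the line $x_g\otimes y_h$ by the scalar by which the corresponding map $\bar\Phi_\psi$ acts on $\bar x_{\pi(g)}\otimes\bar y_{\pi(h)}$. The map $\bar\Phi_\psi$ is invertible and commutes with the action of $Q$, and $Q$ permutes the four lines $\bar x_{\pi(g)}\otimes\bar y_{\pi(h)}$ transitively. So $\Phi_\psi$ is a nonzero scalar, and its trace is nonzero.

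(2) We may assume that the supports of $x$ and $y$ contain elements $g$ and $h$ with $[g,h]=z$, since otherwise the trace is zero. Then $g_1h_2+g_2h_1$ is odd, so each of $v_g,v_h$ has an odd first or second coordinate. Both classes have at most $128$ elements. By Lemma~\ref{lem:linear}(2), one of $v_g,v_h$ is $\pm v_1$ and the other is $\pm v_2$, and all nonzero components of $x$ and $y$ are lines. We treat the case $v_g=\pm v_1$, $v_h=\pm v_2$. The other case is the same, with $(v_4,v_5)$ and $(v_6,v_7)$ interchanged.

For $3\leq i\leq7$, put $n_i=(v_i,0,0)\in N$. Recall that no cocycle signs occur for elements of $N$. Let $g$ and $h$ now be arbitrary elements of the two supports. The elements $n_4,n_5$ centralize $g$, so they act on the line $x_g$, and their commutator acts trivially on $x$. Likewise $[n_6,n_7]$ acts trivially on $y$. By~\eqref{eq:relations} and~\eqref{eq:commutator},
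\begin{equation*}
[n_3,h]=[n_4,n_5]^{\pm1},\qquad[n_3,g]=[n_6,n_7]^{\pm1}.
\end{equation*}

Consider the linear operator $T=\id_x\otimes n_3$ on $x\otimes y$. Conjugating~\eqref{eq:monodromy} by $T$ multiplies the element acting on $x$ by $[n_3,h]^{\pm1}$ and the element acting on $y$ by $[n_3,g]^{\pm1}$. So $T$ commutes with the double braiding. The associator in the exchange map depends only on the images of the degrees in $Q$, which $T$ does not change. The morphism $\phi'\colon\psi'\otimes y\to y$ commutes with $n_3$, and $n_3$ acts on $\psi'$ by $-1$. So $T$ anticommutes with the exchange map. Hence $T^{-1}\Phi_{\psi'}T=-\Phi_{\psi'}$, and $\tr\Phi_{\psi'}=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
(1) Equation~\eqref{eq:GM} is Proposition~\ref{prop:GM}, and Lemma~\ref{lem:choice} provides $k,l$ with $m$ prime to $M$. The order of the root of unity $e^{4\pi ic}=\gamma^{-48}$ divides a power of $M$. So $e^{4\pi ic}$ is obtained by applying $\sigma_m^{-1}$ to the right-hand side of~\eqref{eq:GM}.

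(2) This is Lemma~\ref{lem:characters} together with Proposition~\ref{prop:vortex}.

(3) Let $\cC$ and $\cC'$ be the centralizers of $\psi$ and $\psi'$ in $\cE_0$. They are unitary and super-modular. The permutation of Proposition~\ref{prop:same} preserves the fusion rules, by the Verlinde formula, and it carries $\Irr(\cC)$ onto $\Irr(\cC')$. So $\cC$ and $\cC'$ have the same anyon data.

By Fact~\ref{fact:16}, their extensions $\cE$ and $\cE'$ of central charge $1/2$ are the categories $\cE_0\star\cI$, formed with $\psi$ and with $\psi'$. All anyons have integer dimension, so every simple object of dimension $64\sqrt2$ is a vortex. By Lemma~\ref{lem:ising} and Proposition~\ref{prop:different}, $\cE$ has simple objects $X,Y$ of dimension $64\sqrt2$ with $S_{XY}\neq0$, and $\cE'$ does not.

This is a property of the fusion ring with its basis. Indeed, $d_X$ is the Frobenius--Perron dimension of $X$, the characters of the fusion ring are the maps $X\mapsto S_{XY}/d_Y$, and the squared norm of such a character is $\Delta^2/d_Y^2$. Hence the two fusion rings are not isomorphic.
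\end{proof}

\begin{corollary}\label{cor:count}
Let $\cC$ have $2r$ simple objects, and let $q(c)$ be the number of odd characters for which the right-hand side of~\eqref{eq:majorana} is $-1$.
\begin{enumerate}
\item The extension of central charge $c$ has rank $4r-q(c)$, and $q(c+\frac12)=r-q(c)$.
\item The anyon data and $c$ determine $N_{ax}^y+N_{ax}^{\psi y}$ for all anyons $a$ and vortices $x,y$.
\item If $q(c)=r$, they determine the entire modular data of the extension.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The complexified fusion ring is semisimple, and its quotient by $\one+\psi$ has dimension $r$. So there are $r$ odd characters, and hence $2r-q(c)$ vortices. For $k$ as in~\eqref{eq:majorana}, the integer $(k^2-1)/24$ is odd, so replacing $c$ by $c+\frac12$ changes the sign.

(2) By the Verlinde formula and~\eqref{eq:signs}, this sum equals $2\sum_{b\in\Irr(\cC)}s_{ab}s_{xb}\overline{s_{yb}}/s_{0b}$.

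(3) All vortices are Majorana, so the vortex--vortex block of $S$ is zero.
\end{proof}

The formulas also apply to symmetries that are known only as permutations of anyons, without assuming that they come from functors.

\begin{corollary}\label{cor:symmetry}
Let $\varphi$ be a permutation of $\Irr(\cC)$ that preserves the fusion rules.
\begin{enumerate}
\item If $\theta_{\varphi(a)}=\theta_a$ for all $a$, then in each of the sixteen extensions $\varphi$ induces a unique permutation of the $\psi$-orbits of vortices that is compatible with the entries $S_{ax}$. It preserves dimensions, twists and the Majorana property.
\item If $\theta_{\varphi(a)}=\theta_a^{-1}$ for all $a$, then $c\in\frac14\Z$. If moreover $c\notin\frac12\Z$, then $r$ is even, and every extension has exactly $r/2$ Majorana vortices and rank $7r/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The permutation $\varphi$ preserves $S$, so it fixes $\psi$. Compatibility with $S_{ax}$ forces the map $\chi\mapsto\chi\circ\varphi^{-1}$ on odd characters, and this map preserves $f_\chi$ and $g_k(\chi)$. Now use~\eqref{eq:majorana} and~\eqref{eq:vortex-data}.

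(2) The permutation identifies the anyon data of $\cC$ with those of $\cC^{\mathrm{rev}}$, and $\cE^{\mathrm{rev}}$ is an extension of $\cC^{\mathrm{rev}}$ of central charge $-c$. By the Main Theorem, $2c\in\frac12\Z$ and $q(c)=q(-c)$. If $c\notin\frac12\Z$, then $2c$ is an odd multiple of $\frac12$, and $q(-c)=r-q(c)$ by Corollary~\ref{cor:count}(1).
\end{proof}

\begin{remark}
If $\varphi$ comes from a braided autoequivalence, the permutation in Corollary~\ref{cor:symmetry}(1) is the one induced by either of the two lifts of~\cite{LT}. In that case its uniqueness was observed in~\cite{BB}.
\end{remark}

\section{Physical interpretation}\label{sec:physics}

An odd character lists the eigenvalues of the anyon loops around a cycle along which the fermion is periodic. These eigenvalues identify the vortex threading the cycle, up to a bound fermion. Equation~\eqref{eq:majorana} says whether that fermion can be absorbed by a zero mode. We evaluate the formulas in the three examples considered in~\cite{LT}.

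\subsection{Free fermions}

For $\cC=\sVec$ we have $\Delta=2$ and $W_{2,4}=4$, so~\eqref{eq:GM} gives $c=\nu/2$ with $\nu\in\Z$. There is one odd character, with $f_\chi=2$, $g_k=2$ and $u_k=1$ for odd $k$. With $k=5$ we get
\begin{equation*}
(-1)^{\mu}=(-1)^\nu,\qquad\theta_x=e^{\pi i\nu/8}.
\end{equation*}
These are Kitaev's rules~\cite{Kitaev}. Thus~\eqref{eq:majorana} extends the relation between odd Chern number and Majorana vortices to all super-modular categories.

\subsection{The Laughlin state}

At filling $1/h$ with $h$ odd, the anyons are $a\in\Z/2h$, with $\theta_a=e^{\pi ia^2/h}$ and $\psi=h$. The odd characters are $\chi_n(a)=e^{-\pi ian/h}$ with $n$ odd. We have $f_{\chi_n}=\dim\cC$, $\Delta=2\sqrt h$, and
\begin{equation*}
g_1(\chi_n)=2\sqrt h\;e^{\pi i/4}\,e^{-\pi in^2/4h}.
\end{equation*}
For $c=1$, equation~\eqref{eq:vortex-data} gives the twists $e^{\pi in^2/4h}$ of the odd Wilson lines of $U(1)_{4h}$.

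\subsection{The \texorpdfstring{$SO(3)_3$}{SO(3)3} theory}

The anyons are $\one,\psi,a,\psi a$, with $a\otimes a=\one\oplus a\oplus\psi a$, $\theta_a=i$, $d_a=d=1+\sqrt2$ and $S_{aa}=-1$. We find $W_{2,4}=4(1+d^2)=\Delta^2$ and $\Delta=2/\sin(\pi/8)$. Since $\sigma_7(\Delta)=-\Delta$, equation~\eqref{eq:GM} gives $e^{4\pi ic}=-1$, so $c\equiv\frac14$ modulo $\frac12$.

There are two odd characters, $\chi_\pm(a)=\pm1$. They have $f_{\chi_\pm}=4$ and
\begin{equation*}
u_1(\chi_\pm)=u_5(\chi_\pm)=e^{\pm3\pi i/8}/\sqrt2 .
\end{equation*}
For $c=9/4$ and $k=5$, the right-hand side of~\eqref{eq:majorana} is $\pm1$. So $\chi_+$ gives two vortices of dimension $2\cos(\pi/8)$ and twist $e^{3\pi i/16}$, and $\chi_-$ gives one Majorana vortex of dimension $2\sqrt2\cos(\pi/8)$ and twist $e^{15\pi i/16}$. These are the three lines of half-integer isospin in $SU(2)_6$. Exactly one of the two orbits is Majorana, as Corollary~\ref{cor:symmetry}(2) requires for the time-reversal permutation $a\leftrightarrow\psi a$.

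\end{document}
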